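\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ta}{\operatorname{tree\text{-}\alpha}}
\newcommand{\NN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\eps}{\varepsilon}
\newcounter{cl}
\newcommand{\claim}[2]{\par\medskip\refstepcounter{cl}\label{#1}\noindent(\thecl)~\emph{#2}\par\medskip}

\title{Basic obstructions to bounded tree-independence number\\ in $\cH$-free graphs for finite $\cH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

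\begin{document}
\maketitle

\begin{abstract}
Let $\cH$ be a finite set of graphs such that no large Pohoata--Davies array is $\cH$-free. Alecu, Chudnovsky, Hajebi and Spirkl proved that every $\cH$-free graph of large treewidth contains a large complete graph, complete bipartite graph, subdivided wall, or line graph of a subdivided wall. We prove that every $\cH$-free graph of large \emph{tree-independence number} contains one of the last three. The condition on $\cH$ is necessary. Quantitatively, if such a graph is $K_{a,a}$-free and has no $g$-by-$g$ grid induced minor, then its tree-independence number is $O_{\cH,a}(g^{11})$.

This also extends a recent theorem of Hajebi and Spirkl. The case $\cH=\{K_{1,d}\}$ proves a conjecture of Dallard, Krnc, Kwon, Milani\v{c}, Munaro, \v{S}torgel and Wiederrecht. The main tool is an induced Menger theorem for $K_{1,d}$-free graphs.
\end{abstract}

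\section{Introduction}

All graphs are finite and simple, $\NN=\{1,2,\dots\}$, and logarithms are to base two. Let $G$ be a graph. We identify a set $X\subseteq V(G)$ with the induced subgraph $G[X]$. We write $\alpha(X)$ for the largest size of a stable subset of $X$, and $N[X]$ for the set of vertices that lie in $X$ or have a neighbor in $X$. Sets $X,Y$ are \emph{anticomplete} if $N[X]\cap Y=\emptyset$. A \emph{path in $G$} is always induced. We say that $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$. Otherwise $G$ is \emph{$H$-free}, and it is \emph{$\cH$-free} if it contains no member of $\cH$.

Four kinds of induced subgraphs force large treewidth for evident reasons: $K_{t+1}$, $K_{t,t}$, the subdivisions of the $t$-by-$t$ wall $W_{t\times t}$, and the line graphs of these subdivisions. They are the \emph{$t$-basic obstructions}, and a graph containing none of them is \emph{$t$-clean}. A class is \emph{clean} if, for every $t$, its $t$-clean members have bounded treewidth.

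The class of all graphs is not clean. An \emph{$n$-array} consists of pairwise anticomplete paths $L_1,\dots,L_n$ and a stable set of further vertices $x_1,\dots,x_n$, such that on each $L_i$, every $x_j$ has a neighbor, and the neighbors of $x_j$ strictly precede those of $x_{j+1}$ for all $j<n$.

\begin{theorem}[Pohoata \cite{Poh}, Davies \cite{Dav}; see \cite{ACHS}]\label{thm:arrays}
Every $n$-array is $3$-clean and has treewidth at least $n$.
\end{theorem}

Say that $\cH$ \emph{excludes arrays} if, for some $n$, no $n$-array is $\cH$-free. The same then holds for all larger $n$. For finite $\cH$, this condition characterizes cleanness:

\begin{theorem}[Alecu, Chudnovsky, Hajebi and Spirkl \cite{ACHS}]\label{thm:ACHS}
For finite $\cH$, the class of $\cH$-free graphs is clean if and only if $\cH$ excludes arrays.
\end{theorem}

The bound on treewidth here necessarily grows with the clique number. A parameter suited to graphs with large cliques is the \emph{tree-independence number} $\ta(G)$ \cite{DMS,Yol}, the least $k$ such that $G$ has a tree decomposition with $\alpha(X)\le k$ for every bag $X$. Complete graphs have tree-independence number one, while the other three kinds of basic obstructions force it to be large. So let us call a class \emph{$\alpha$-clean} if, for every $t$, the tree-independence number is bounded on its members that contain no $K_{t,t}$, no subdivision of $W_{t\times t}$, and no line graph of such a subdivision.

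By Ramsey's theorem, $\alpha$-clean classes are clean. A construction of Chudnovsky and Trotignon \cite{CT} shows that the converse fails for general hereditary classes. For finite $\cH$, the strongest positive result we know of is the following.

\begin{theorem}[Hajebi and Spirkl \cite{HS}]\label{thm:HS}
If $F$ is a forest with at most three leaves in each component, then the class of $F$-free graphs is $\alpha$-clean.
\end{theorem}

Such a forest lies in every subdivision of a large wall, so it excludes one of the three kinds of obstructions outright. Larger stars do not, and for them $\alpha$-cleanness is equivalent to a conjecture:

\begin{conjecture}[Dallard, Krnc, Kwon, Milani\v{c}, Munaro, \v{S}torgel and Wiederrecht \cite{DKK}]\label{conj}
For every $d\in\NN$ and every planar graph $H$, the $K_{1,d}$-free graphs with no $H$ induced minor have bounded tree-independence number.
\end{conjecture}

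This was known with a bound polylogarithmic in the number of vertices \cite{CCPR}, and for special graphs $H$, including wheels \cite{CHMW}, outerstring graphs \cite{BCKV} and apex-forests \cite{HJ}. Our main result settles every finite $\cH$:

\begin{theorem}\label{thm:main}
Let $\cH$ be a finite set of graphs. Then the class of $\cH$-free graphs is $\alpha$-clean if and only if $\cH$ excludes arrays.
\end{theorem}

This implies Theorem~\ref{thm:ACHS}. Since every forest of subdivided stars is contained in all large arrays (see \cite{ACHS}), it also implies Theorem~\ref{thm:HS} and Conjecture~\ref{conj}. Our proof uses neither Theorem~\ref{thm:ACHS} nor Theorem~\ref{thm:HS}.

\subsection{Induced subgraphs of bounded degree}

We obtain Theorem~\ref{thm:main} from a quantitative statement.

\begin{theorem}\label{thm:quant}
For every finite set $\cH$ of graphs that excludes arrays and every $a\in\NN$, there is a constant $C=C(\cH,a)$ with the following property. Let $G$ be $\cH$-free and $K_{a,a}$-free, with $\ta(G)\ge k\ge C$. Then $G$ has an induced subgraph of maximum degree at most $C$ and treewidth at least $k/\log^Ck$.
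\end{theorem}

This is optimal up to the polylogarithmic factor, because an induced subgraph of maximum degree at most $C$ has treewidth less than $(C+1)\ta(G)$. Graphs of bounded degree are covered by the following.

\begin{theorem}[Korhonen \cite{Kor}]\label{thm:Kor}
A graph of maximum degree at most $\Delta$ with no $g$-by-$g$ grid induced minor has treewidth $O(g^{10}+2^{\Delta^5})$. Moreover, the class of graphs of maximum degree at most $\Delta$ is clean.
\end{theorem}

The ``if'' part of Theorem~\ref{thm:main} follows from Theorems~\ref{thm:quant} and~\ref{thm:Kor}, and the ``only if'' part from Theorem~\ref{thm:arrays}. We also get a polynomial bound whose exponent does not depend on $\cH$.

\begin{corollary}\label{cor:poly}
Let $\cH$ be a finite set of graphs that excludes arrays. Then every $\cH$-free, $K_{a,a}$-free graph with no $g$-by-$g$ grid induced minor has tree-independence number $O_{\cH,a}(g^{11})$.
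\end{corollary}

The main step towards Theorem~\ref{thm:quant} is a version of Menger's theorem. For $A,B\subseteq V(G)$, an \emph{$(A,B)$-path} is a path from a vertex of $A$ to a vertex of $B$, and an \emph{$(A,B)$-separator} is a set of vertices meeting all such paths.

\begin{theorem}\label{thm:menger}
For every $d\in\NN$, there is a constant $\mu=\mu(d)\in\NN$ with the following property. Let $G$ be $K_{1,d}$-free, let $A,B\subseteq V(G)$ and let $k\in\NN$. Assume that $\alpha(S)\ge\mu k$ for every $(A,B)$-separator $S$. Then there are $k$ disjoint $(A,B)$-paths whose union induces a graph of maximum degree at most $\mu$.
\end{theorem}

After increasing $\mu$, the paths can be taken pairwise anticomplete, by the induced Menger theorem for graphs of bounded degree \cite{GKL,HNST}. Hickingbotham and Joret \cite{HJ}, following a suggestion of Choi and Wiederrecht, showed that a statement of this type implies Conjecture~\ref{conj}. They proved one for graphs that also exclude an apex-forest as an induced minor. We use a different deduction, in order to keep the bound nearly linear.

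\subsection{Outline}

Sections~\ref{sec:light} and~\ref{sec:flows} prove Theorem~\ref{thm:menger}. We start with a fractional flow that is small on every neighborhood and thin out its support. A constraint for every neighborhood would leave no room to move. We bound the largest eigenvalue of a weighted adjacency matrix instead, and show that this costs few dimensions.

Section~\ref{sec:star} deduces Theorem~\ref{thm:quant} for stars. Section~\ref{sec:guard} isolates the local property of $\cH$-free graphs that we need. In Section~\ref{sec:clique} we use it to build an auxiliary star-free graph, which yields an induced subgraph of large treewidth and bounded clique number. Section~\ref{sec:degree} bounds the degrees, and Section~\ref{sec:end} completes the proof.

\section{A lemma about weightings}\label{sec:light}

In a $K_{1,d}$-free graph, $\alpha(N[v])\le d$ for every vertex $v$. We use this throughout. For a vector $x$ indexed by vertices and a set $X$, we write $x(X)=\sum_{v\in X}x_v$.

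Let $\phi(t)=2t-t^{5/4}$. On $[0,1]$, this function is increasing and satisfies $t\le\phi(t)\le2t$. For a graph $G$ and $x\in[0,1]^{V(G)}$, define a symmetric matrix $M(x)$ by
\[
M(x)_{uv}=\begin{cases}\sqrt{\phi(x_u)\phi(x_v)}&\text{if }v\in N[u],\\0&\text{otherwise.}\end{cases}
\]
A vector $x$ is \emph{light} if $x\in[0,1]^{V(G)}$ and all eigenvalues of $M(x)$ are at most $1$. The light vectors form a compact set. By the Perron--Frobenius theorem, a vector stays light if we decrease entries or restrict it to an induced subgraph. A nonnegative vector with $x(N[v])\le1/2$ for all $v$ is light: $M(x)$ has the same eigenvalues as the matrix with entries $\phi(x_v)\mathbf 1_{v\in N[u]}$, whose row sums are at most $1$.

\begin{lemma}\label{lem:light}
Let $G$ be an $n$-vertex $K_{1,d}$-free graph of minimum degree at least $D=10^9d^3$, and let $x$ be a light vector with positive entries. Then all entries of $x$ are less than $1$. Moreover, there is a subspace $L\subseteq\mathbb R^{V(G)}$ of codimension at most $n/4$ such that for every $y\in L$, the vector $x+\eps y$ is light whenever $|\eps|$ is small enough.
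\end{lemma}

\begin{proof}
Write $M=M(x)$ and $\phi_u=\phi(x_u)$. If $x_u=1$, then the positive semidefinite matrix $I-M$ has a zero diagonal entry in a nonzero row, which is impossible. This gives the first assertion.

Components can be treated separately, so assume that $G$ is connected. If the largest eigenvalue of $M$ is less than $1$, take $L=\mathbb R^{V(G)}$. Otherwise $1$ is a simple eigenvalue, with a unit eigenvector $q$ whose entries are positive.

\claim{c:load}{We have $(M^2)_{uu}\le2dx_u$ for every $u$, and $\sum_u\sqrt{x_u}\le n\sqrt{d/D}$.}

Let $\xi_v=\sqrt{\phi_v}$ for $v\in N[u]$ and $\xi_v=0$ otherwise, and put $\ell=\sum_{v\in N[u]}\phi_v$. The Motzkin--Straus inequality \cite{MS}, applied to $N[u]$, gives $\xi^TM\xi\ge\ell^2/\alpha(N[u])\ge\ell^2/d$. Also $\xi^TM\xi\le\xi^T\xi=\ell$, so $\ell\le d$. Hence $(M^2)_{uu}=\phi_u\ell\le2dx_u$ and $x(N[u])\le d$. Summing the last inequality over $u$ gives $D\sum_ux_u\le dn$, and we apply the Cauchy--Schwarz inequality. This proves \eqref{c:load}.

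\medskip
Let $\Theta$ be the diagonal matrix with entries
\[
\theta_u=-\frac{\phi(x_u)\phi''(x_u)}{2\phi'(x_u)^2}\ \ge\ \frac{x_u\cdot\frac5{16}x_u^{-3/4}}{8}\ \ge\ \frac{x_u^{1/4}}{26}.
\]
Let $R$ be the inverse of the restriction of $I-M$ to $q^\perp$.

\claim{c:space}{There is a subspace $Z\subseteq q^\perp$, of codimension at most $n/4$ in $\mathbb R^{V(G)}$, such that $z^TRz<z^T(I+\Theta)z$ for every nonzero $z\in Z$.}

Obtain $F$ from $M$ by keeping the eigenvectors and replacing each eigenvalue $\lambda$ by $\lambda/(1-\lambda)$ if $\lambda\le1/2$, and by $0$ otherwise. Then $4M^2-F^2$ is positive semidefinite. Put $F_1=\Theta^{-1/2}F\Theta^{-1/2}$. By \eqref{c:load},
\[
\tr F_1^2=\sum_{u,v}\frac{F_{uv}^2}{\theta_u\theta_v}\le\sum_u\frac{(F^2)_{uu}}{\theta_u^2}\le\sum_u\frac{8dx_u}{\theta_u^2}\le5408\,d\sum_u\sqrt{x_u}.
\]
Let $Z$ consist of the vectors $z$ such that $z$ is orthogonal to all eigenvectors of $M$ with eigenvalue above $1/2$, and $\Theta^{1/2}z$ is orthogonal to all eigenvectors of $F_1$ with eigenvalue at least $1$. Its codimension is at most
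\[
4\tr M^2+\tr F_1^2\le5416\,d\,n\sqrt{d/D}\le n/4.
\]
For nonzero $z\in Z$, the first condition gives $z\perp q$ and $z^TRz=z^Tz+z^TFz$. The second gives $z^TFz<z^T\Theta z$. This proves \eqref{c:space}.

\medskip
For $y\in\mathbb R^{V(G)}$, put $g_u=y_u\phi'(x_u)/\phi_u$ and $z_u=g_uq_u$. The map $y\mapsto z$ is a linear bijection. Let $L$ be the preimage of $Z$, and fix a nonzero $y\in L$. For small $|\eps|$, let $E$ be the diagonal matrix with
\[
E_{uu}=\frac{\phi(x_u)}{\phi(x_u+\eps y_u)}-1=-\eps g_u+\eps^2(1+\theta_u)g_u^2+O(\eps^3).
\]
Rescaling rows and columns shows that $I-M(x+\eps y)$ is congruent to $I-M+E$. Write the latter in block form with respect to $\mathbb Rq\oplus q^\perp$. The block on $q^\perp$ is positive definite, with inverse $R+O(\eps)$. The off-diagonal block is $-\eps z+O(\eps^2)$. Since $z\perp q$, the remaining entry is $q^TEq=\eps^2z^T(I+\Theta)z+O(\eps^3)$. So the Schur complement is
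\[
\eps^2\bigl(z^T(I+\Theta)z-z^TRz\bigr)+O(\eps^3).
\]
By \eqref{c:space}, this is positive for small $\eps\ne0$. Hence $x+\eps y$ is light.
\end{proof}

\section{Rounding flows}\label{sec:flows}

We first prove a fractional version of Theorem~\ref{thm:menger}. Linear programs for separators of small independence number were studied in \cite{CEL}. In star-free graphs, rounding them loses only a constant factor.

\begin{lemma}\label{lem:frac}
Let $G$ be $K_{1,d}$-free, let $A,B\subseteq V(G)$, and assume that $\alpha(S)\ge k$ for every $(A,B)$-separator $S$. Then there are weights $w_P\ge0$ on the $(A,B)$-paths such that $\sum_Pw_P\ge k/(3d^2)$, and $\sum_Pw_P|P\cap N[v]|\le1$ for every vertex $v$.
\end{lemma}

\begin{proof}
We may assume that every component meets $A$. Let $z\ge0$ be a vector such that, with $y_u=z(N[u])$, every $(A,B)$-path $P$ has $y(P)\ge1$. By linear programming duality, it suffices to show that $z(V(G))\ge k/(3d^2)$.

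Let $\delta(u)$ be the least value of $y(P)$ over paths $P$ from $A$ to $u$. For $r\in(0,1]$, let
\[
S_r=\{u:\delta(u)-y_u<r\le\delta(u)\}.
\]
On any $(A,B)$-path, the first vertex $u$ with $\delta(u)\ge r$ lies in $S_r$. Thus $\alpha(S_r)\ge k$.

Choose a maximal stable set $J$ greedily, in order of nonincreasing $y_u$. Every $u$ lies in $N[h]$ for some $h\in J$ with $y_h\ge y_u$. Then $|\delta(u)-\delta(h)|\le y_h$, so $u\in S_r$ implies $\delta(h)-2y_h<r\le\delta(h)+y_h$. Consequently,
\[
k\le\int_0^1\alpha(S_r)\,dr\le d\sum_{h\in J}3y_h=3d\sum_vz_v|N[v]\cap J|\le3d^2z(V(G)).\qedhere
\]
\end{proof}

The rounding below is an iterated relaxation in the spirit of Beck and Fiala \cite{BF}. Moving orthogonally to a few eigenvectors, as in Lemma~\ref{lem:light}, is also familiar from discrepancy theory; see \cite{LRR}. A flow along long disjoint paths has very few degrees of freedom, so we create more by sending it on detours through selected vertices, called anchors.

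\begin{proof}[Proof of Theorem~\ref{thm:menger}]
Let
\[
D=10^9d^3,\qquad r=dD,\qquad \nu=(2r+1)^3k,\qquad \mu=3d^2\,2^{r+2}(2r+1)^3.
\]
We use a network with node set $V(G)\cup\{\sigma,\tau\}$. An \emph{arc} is a triple $(p,u,p')$ with \emph{tail} $p$, \emph{position} $u\in V(G)$ and \emph{head} $p'\ne p$. We require that $p\in N[u]$, or $p=\sigma$ and $u\in A$. Likewise $p'\in N[u]$, or $p'=\tau$ and $u\in B$. The tail and head are the \emph{ends} of the arc. A \emph{flow} is a $\sigma$--$\tau$ flow $f$ of value $\nu$ with $0\le f(e)\le1$ for every arc $e$; positions play no role in flow conservation. An arc is \emph{used} if $f(e)>0$, and \emph{fractional} if $0<f(e)<1$.

We maintain a flow $f$, a shrinking set $U\subseteq V(G)$, and a growing set $J\subseteq V(G)$ of \emph{anchors}. An anchor is \emph{live} if it has at least $D$ neighbors in $U$, and \emph{dead} otherwise. Dead anchors remain dead. Let $m(u)$ be the number of dead anchors in $N[u]$. Let $\iota(e)=1$ if some end of $e$ is a live anchor, and $\iota(e)=0$ otherwise. Define $x(f)\in\mathbb R^U$ by
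\[
x(f)_u=\sum_{e\text{ with position }u}2^{\,r-m(u)-\iota(e)}f(e).
\]
We keep two invariants.
\begin{enumerate}[(I1)]
\item The vector $x(f)$ is light in $G[U]$.
\item The tail of every used arc is $\sigma$, or the position of that arc, or an anchor.
\end{enumerate}

Start with $U=V(G)$ and $J=\emptyset$. By Lemma~\ref{lem:frac} and scaling, there are weights with $\sum_Pw_P=\nu$ and $\sum_Pw_P|P\cap N[v]|\le2^{-r-2}$ for all $v$. For each path $P=v_1\cdots v_l$, send $w_P$ units along the arcs
\[
(\sigma,v_1,v_1),\ (v_1,v_1,v_2),\ \dots,\ (v_{l-1},v_{l-1},v_l),\ (v_l,v_l,\tau).
\]
The entries of $x(f)$ sum to at most $1/2$ on every set $N[v]$. So $f$ is a flow and both invariants hold.

While $U\ne\emptyset$, perform the first applicable step of the following list.
\begin{enumerate}[(S1)]
\item If some $u\in U$ has fewer than $D$ neighbors in $U$, or is not the position of a used arc, remove $u$ from $U$.
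\item If some $u\in U$ has no live anchor in $N[u]$, add $u$ to $J$.
\item If some used arc $e=(p,u,p')$ has $u\in U$ and $\iota(e)=0$, choose a live anchor $h\in N[u]$. Add $f(e)$ to the values on $(p,u,h)$ and $(h,u,p')$, and then set $f(e)=0$.
\item Change $f$ on the fractional arcs only, preserving (I1), so that one of them is no longer fractional.
\end{enumerate}
We must check that the steps preserve the invariants and that (S4) can be carried out.

\claim{c:anchors}{The live anchors always form a stable set, and $J$ is always $D$-colorable.}

The first assertion is immediate from (S2). Let $h\in J$, and consider the first later moment at which a neighbor of $h$ is added to $J$. At that moment $h$ is dead, and $U$ includes this neighbor and all anchors added afterwards. So $h$ has fewer than $D$ neighbors among later anchors. This proves \eqref{c:anchors}.

\medskip
It follows that $|N[u]\cap J|\le r$ for all $u$. Hence the exponents in $x(f)$ are nonnegative, and $f(e)\le x(f)_u$ for every arc $e$ with position $u\in U$.

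Steps (S1) and (S2) do not increase any exponent. Indeed, if $\iota(e)$ drops for an arc with position $u$, then an anchor in $N[u]$ has died, and $m(u)$ has risen. Step (S3) replaces one arc by two arcs with half its coefficient. So it leaves $x(f)$ unchanged, and the new values are at most $x(f)_u\le1$. Thus (S1)--(S3) preserve (I1), and all four steps clearly preserve (I2).

\claim{c:move}{If $U\neq\emptyset$ and none of (S1)--(S3) applies, then (S4) can be carried out.}

Let $E$ be the set of fractional arcs. The flows that satisfy (I1) and agree with $f$ outside $E$ form a nonempty compact set. Choose $f_1$ in this set maximizing $\sum_ef_1(e)^2$. Suppose for a contradiction that all arcs of $E$ are still fractional in $f_1$.

Since (S1) does not apply, Lemma~\ref{lem:light} applies to $G[U]$ and $x(f_1)$. Let $L$ be the resulting subspace. The entries of $x(f_1)$ are less than $1$, so every used arc with position in $U$ belongs to $E$. There are at least $|U|$ such arcs, and each has a live anchor as an end, since (S3) does not apply.

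The net flow at every node is an integer. So a node that is an end of one arc of $E$ is an end of at least two. Therefore at most $(2|E|-|U|)/2$ nodes other than live anchors are ends of arcs of $E$. By \eqref{c:anchors}, there are at most $d|U|/D<|U|/4$ live anchors. It follows that the real circulations supported on $E$ form a space of dimension greater than $|U|/4$.

As $x(\cdot)$ is linear, there is a nonzero circulation $f_2$ on $E$ with $x(f_2)\in L$. For small $\eps>0$, both $f_1+\eps f_2$ and $f_1-\eps f_2$ are flows satisfying (I1). One of them has a larger sum of squares than $f_1$, a contradiction. This proves \eqref{c:move}.

\medskip
The process terminates. Each of (S1) and (S2) occurs at most $|V(G)|$ times. While $U$ and $J$ stay fixed, (S3) decreases the number of used arcs with $\iota(e)=0$, and (S4) creates no used arc and decreases the number of fractional arcs.

At the end $U=\emptyset$. Let $X_0$ be the set of positions of used arcs, and put $X=X_0\cup J$. The set of such positions never grows, so each vertex of $X_0$ left $U$ when it had fewer than $D$ neighbors there. Thus $X_0$ is $D$-colorable. By \eqref{c:anchors}, $X$ is $2D$-colorable, and so
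\[
|N[v]\cap X|\le2r\qquad\text{for every }v\in V(G).
\]
By (I2) and flow conservation, all ends of used arcs lie in $X\cup\{\sigma,\tau\}$. Hence each vertex of $X$ appears, as an end or as the position, in at most $(2r+1)^3$ used arcs.

Let $S$ be an $(A\cap X,B\cap X)$-separator in $G[X]$. Along a directed $\sigma$--$\tau$ path of used arcs, the positions and inner nodes form a walk from $A$ to $B$ in $G[X]$. So a vertex of $S$ appears in one of its arcs. Since every arc carries at most one unit, $\nu\le(2r+1)^3|S|$, that is, $|S|\ge k$. Menger's theorem now gives $k$ disjoint $(A,B)$-paths in $G[X]$, and $G[X]$ has maximum degree at most $2r\le\mu$.
\end{proof}

\section{Excluding a star}\label{sec:star}

From now on, in a statement beginning with ``Fix'', the listed parameters are constants, and $k$ or $w$ is sufficiently large in terms of them. Implicit constants depend only on the fixed parameters, and $\tOm(k)$ denotes a quantity that is at least $k/\log^{O(1)}k$. The goal of this section is:

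\begin{theorem}\label{thm:star}
Fix $d\in\NN$. Every $K_{1,d}$-free graph $G$ with $\ta(G)>10k$ has an induced subgraph of maximum degree at most $4d^2$ and treewidth $\tOm(k)$.
\end{theorem}

A set $W\subseteq V(G)$ is \emph{$k$-linked} if for every $Y\subseteq V(G)$ with $\alpha(Y)\le k$, some component of $G\setminus Y$ includes more than $3|W|/4$ vertices of $W$. We denote this component by $\beta(Y)$. Any two such components intersect, and $\beta(Y')\subseteq\beta(Y)$ when $Y\subseteq Y'$. The next lemma is a standard argument; compare \cite{DFGKM}.

\begin{lemma}\label{lem:linked}
Let $k\in\NN$. If $\ta(G)>10k$, then $G$ has a stable $k$-linked set of size $9k$.
\end{lemma}

\begin{proof}
Suppose not. We show by induction on $|X|$ that for all $Z\subseteq X\subseteq V(G)$ with $\alpha(Z)\le9k$, the graph $G[X]$ has a tree decomposition with $Z$ inside a bag and with $\alpha\le10k$ on every bag. For $X=V(G)$ this is a contradiction.

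We may assume that $\alpha(X)>10k$ and, after enlarging $Z$, that $\alpha(Z)=9k$. Let $W\subseteq Z$ be stable with $|W|=9k$. There is $Y\subseteq X$ with $\alpha(Y)\le k$ such that each component $K$ of $X\setminus Y$ includes at most $27k/4$ vertices of $W$. More than $k$ vertices of $W$ lie outside $K\cup Y$, and they are anticomplete to $K$. So $\alpha(Z\cap K)<8k$, and induction applies to $(Z\cap K)\cup Y\subseteq K\cup Y$. Join the resulting decompositions through a new bag $Z\cup Y$.
\end{proof}

We also need the following.

\begin{theorem}[Chekuri and Chuzhoy \cite{CC}]\label{thm:CC}
There is a constant $\delta$ such that every graph of treewidth $w\ge2$ has a subgraph of maximum degree at most three and treewidth at least $w/\log^\delta w$.
\end{theorem}

A \emph{star system} in $G$ is a set $\cS$ of pairwise disjoint, not necessarily induced, stars. Each has a designated center, and its other vertices are its leaves. We write $G/\cS$ for the graph obtained by contracting every star to a vertex. The next lemma is Korhonen's contraction technique \cite{Kor}, which was applied to stars in \cite{BHKM}.

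\begin{lemma}\label{lem:prune}
Let $\cS$ be a star system in $G$ with $\tw(G/\cS)\ge w$, where $w$ is large. Then one can delete leaves so that each star keeps at most three, and the remaining graph has treewidth $\tOm(w)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:CC} to $G/\cS$ to obtain a subgraph $F$. Represent each edge of $F$ by an edge of $G$, and delete the leaves incident with no chosen edge. The remaining graph has $F$ as a minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $W$ be a stable $k$-linked set of size $n=9k$. The first step is a cut-matching game \cite{KRV}, analyzed with the entropy potential of \cite{KKOV}.

\claim{c:game}{$G$ has an induced subgraph of maximum degree $O(\log k)$ and treewidth $\Omega(k/\log k)$.}

Let $\mu=\mu(d)$ be as in Theorem~\ref{thm:menger}, and put
\[
p=\lfloor k/\mu\rfloor,\qquad m=\lceil 6n\log n/p\rceil,\qquad w=\lfloor p/(8m)\rfloor.
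\]
We play up to $m$ rounds. Each round supplies $p$ disjoint paths with ends in $W$, whose union induces a graph of maximum degree at most $\mu$. Let $G_i$ be induced by $W$ and the paths of the first $i$ rounds. It is $(1+i(\mu+1))$-colorable and $K_{1,d}$-free, so its maximum degree is $O(\log k)$. We are done as soon as $\tw(G_i)\ge w$. Suppose this never happens.

Each $v\in W$ holds a probability distribution $\pi_v$ on $W$, initially concentrated at $v$. After each round, the two ends of each new path replace their distributions by the average of the two. The sum of the entropies of the $\pi_v$ starts at $0$ and is at most $n\log n$. By concavity, no averaging decreases it.

We describe round $i+1$. Since $\tw(G_i)<w$, there is a set $S$ of at most $w$ vertices such that each component of $G_i\setminus S$ includes at most $n/2$ vertices of $W$. Grouping the components, we partition $W\setminus S$ into sets $A,B$ of size at most $2n/3$ with no path between them in $G_i\setminus S$. Both have size at least $n/3-w\ge n/4$, so both meet every component $\beta(Y)$. Hence every $(A,B)$-separator in $G$ has independence number greater than $k$. Theorem~\ref{thm:menger} supplies $p$ disjoint $(A,B)$-paths for this round.

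The quantity $\sum_{v\in A}\pi_v(W\setminus A)$ was initially zero. It has been changed only by earlier paths with exactly one end in $A$, by at most $1/2$ each. These paths meet $S$, so there are at most $mw$ of them. Thus all but at most $2mw$ vertices $v\in A$ have $\pi_v(A)\ge3/4$. The same holds for $B$. So at least $p-4mw\ge p/2$ new paths have ends $u,v$ with $\pi_u(A)\ge3/4$ and $\pi_v(A)\le1/4$.

For such a pair, choose $u$ or $v$ by a fair coin and sample from its distribution. Averaging raises the entropy sum by twice the mutual information between the coin and the sample. Testing whether the sample lies in $A$ recovers the coin with error probability at most $1/4$. By Fano's inequality, the mutual information exceeds $1/6$. So each round raises the sum by more than $p/6$, and after $m$ rounds it exceeds $n\log n$, a contradiction. This proves \eqref{c:game}.

\medskip
Start from the graph given by \eqref{c:game}, and call all its vertices \emph{free}. For $j=1,\dots,d(3d+1)+1$, do the following. Choose a maximal stable set $J_j$ of free vertices, and declare them no longer free. Each free vertex has between $1$ and $d$ neighbors in $J_j$. So the edges between $J_j$ and the free vertices split into $d$ star systems with centers in $J_j$. Apply Lemma~\ref{lem:prune} to these systems in turn, each restricted to the surviving vertices. Only free vertices are deleted, and afterwards each vertex of $J_j$ has at most $3d$ free neighbors.

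Every star has $O(\log k)$ vertices, so each contraction divides the treewidth by at most $O(\log k)$. There are $O(1)$ applications of Lemma~\ref{lem:prune}, and hence the final graph has treewidth $\tOm(k)$.

The set $J=\bigcup_jJ_j$ is $(3d+1)$-colorable, since each vertex of $J_j$ has at most $3d$ neighbors in later sets. So every vertex has at most $d(3d+1)\le4d^2$ neighbors in $J$. A surviving free vertex would have a neighbor in every $J_j$, which is too many. Thus the final graph is $G[J]$, and it is as required.
\end{proof}

\section{Guarded graphs}\label{sec:guard}

A \emph{hitting set} for a family of sets is a set meeting all its members. For a single family, the next lemma is due to Hajebi and Spirkl \cite[Lemma 6.2]{HS}; an algorithmic version using linear programming appears in \cite{CR}. We give a short proof by duality.

\begin{lemma}\label{lem:hit}
For all $a,b,q\in\NN$, there is a constant $\eta=\eta(a,b,q)\in\NN$ with the following property. Let $G$ be $K_{a,a}$-free, and consider at most $q$ families $\cS_i$ of nonempty subsets of $V(G)$ of size at most $b$. Then one of the following holds.
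\begin{enumerate}[\rm(a)]
\item Some $\cS_i$ has a hitting set $Y$ with $\alpha(Y)\le\eta$.
\item One can choose $S_i\in\cS_i$ for each $i$ so that the chosen sets are pairwise anticomplete.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eta$ with $q^2b^2(2\eta^{-1/a}+a/\eta)<1$, and assume that (a) fails.

\claim{c:dual}{For each $i$, there are a random member $S_i$ of $\cS_i$ and a random stable set $I_i$ such that $\Pr[v\in S_i]=\frac b\eta\Pr[v\in I_i]$ for every vertex $v$.}

Otherwise two polytopes are disjoint: the convex hull of the indicator vectors of the members of $\cS_i$, and $b/\eta$ times that of the stable sets. The second is closed downwards in the nonnegative orthant. So there is $y\ge0$ with $y(S)\ge1$ for all $S\in\cS_i$ and $y(I)<\eta/b$ for all stable sets $I$. Then $\{v:y_v\ge1/b\}$ satisfies (a), a contradiction. This proves \eqref{c:dual}.

\medskip
Make these choices independently for different $i$, and note that $\mathbb E|I_i|\le\eta$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, for stable sets $I,I'$ there are at most $2|I||I'|^{1-1/a}+a|I'|$ pairs $(u,v)\in I\times I'$ with $v\in N[u]$. Let $i\ne j$. By \eqref{c:dual} and Jensen's inequality, $S_i$ and $S_j$ fail to be anticomplete with probability at most $(b/\eta)^2(2\eta^{2-1/a}+a\eta)<1/q^2$. A union bound gives (b).
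\end{proof}

Let $x\in V(G)$ and $c\ge2$. A \emph{$c$-pass at $x$} is a sequence of vertices of $G\setminus\{x\}$, with repetitions allowed, such that:
\begin{itemize}
\item every $c$ consecutive terms are, in order, the vertices of a path in $G$; and
\item some term is adjacent to $x$, but none of the first $c$ or last $c$ terms is.
\end{itemize}
We say that $G$ is \emph{$(c,s)$-guarded} if for every vertex $x$ there is a set $\Gamma_x$, with $x\in\Gamma_x$ and $\alpha(\Gamma_x)\le s$, that meets every $c$-pass at $x$. Induced subgraphs inherit this property. Passes are the walks of the ``hassles'' of \cite{ACHS}, and the next proof adapts the way those walks are compared with arrays there.

\begin{lemma}\label{lem:guard}
Let $\cH$ be a finite set of connected graphs that excludes arrays, and let $a\in\NN$. Then there are $c,s\in\NN$ such that every $\cH$-free, $K_{a,a}$-free graph $G$ is $(c,s)$-guarded.
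\end{lemma}

\begin{proof}
Choose $n$ such that no $n$-array is $\cH$-free, and $c\ge2$ such that all members of $\cH$ have at most $c$ vertices. Let $\eta=\eta(a,c,c)$ and $s=2^c\eta+1$.

Fix $x\in V(G)$. For a word $\omega\in\{0,1\}^c$, let $\cS_\omega$ be the family of paths $p_1\cdots p_c$ in $G\setminus\{x\}$ such that $p_i$ is adjacent to $x$ exactly when $\omega_i=1$. Call $\omega$ \emph{rare} if $\cS_\omega$ has a hitting set of independence number at most $\eta$. Let $\Gamma_x$ be the union of $\{x\}$ and one such hitting set for each rare word.

Suppose that a $c$-pass $v_1,\dots,v_m$ at $x$ avoids $\Gamma_x$. Then no $c$ consecutive terms have a rare word. Build an $n$-array in which each path $L_i$ consists of $n$ consecutive blocks of $m$ vertices. Join $x_j$ to the $l$th vertex of the $j$th block of each $L_i$ whenever $v_l$ is adjacent to $x$. This array has an induced subgraph $H$ isomorphic to a member of $\cH$. The vertices $x_j$ are pairwise at distance more than $2c$, so $H$ includes at most one of them.

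If it includes none, then $H$ is a path on at most $c$ vertices, and $G$ contains $H$. So assume that $x_j\in H$. Each component of $H\setminus\{x_j\}$ is a path on fewer than $c$ vertices that includes a neighbor of $x_j$. It therefore lies within $c$ consecutive vertices of a $j$th block, and their word is not rare. By Lemma~\ref{lem:hit}, there are pairwise anticomplete paths in $G\setminus\{x\}$ with these words, one for each component. Together with $x$ they contain $H$, again a contradiction.
\end{proof}

Let $W$ be a $k$-linked set. A pair $(S,Y)$ of vertex sets \emph{splits} $W$ if no component of $G\setminus(N[S]\cup Y)$ includes more than half of $W$. We use the following lemma twice.

\begin{lemma}\label{lem:split}
Let $G$ be $(c,s)$-guarded and let $W$ be $k$-linked. Let $\ell\in\NN$ and $m=6c\ell$, and assume that each of $(S_1,Y_1),\dots,(S_m,Y_m)$ splits $W$. Let $Z$ be the set of vertices that lie in $N[S_i]$ for at least $\ell$ indices $i$. Then
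\[
\alpha(Z)+\sum_{i=1}^m\bigl(\alpha(Y_i)+s|S_i|\bigr)>k.
\]
\end{lemma}

\begin{proof}
Suppose not. Let $Y$ be the union of $Z$, all $Y_i$, and all $\Gamma_x$ with $x\in\bigcup_iS_i$. Then $\alpha(Y)\le k$. Put $W'=W\cap\beta(Y)$ and fix $v\in W'$. For each $i$, at most $|W|/2<2|W'|/3$ vertices of $W'$ share a component of $G\setminus(N[S_i]\cup Y_i)$ with $v$. By averaging, there is $v'\in W'$ that shares no such component with $v$ for more than $m/3=2c\ell$ indices $i$.

Let $P$ be a path from $v$ to $v'$ in $\beta(Y)$. It meets $N[S_i]$ for all these indices. As $P$ avoids $Z$, there is one among them for which $N[S_i]$ misses the first $c$ and last $c$ vertices of $P$. Then $P$ is a $c$-pass at some $x\in S_i$. But $P$ avoids $\Gamma_x$, a contradiction.
\end{proof}

\section{Obtaining bounded clique number}\label{sec:clique}

Guarded graphs may contain large stars; subdivided complete graphs are an example. Nevertheless, we can reduce to the star-free case.

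\begin{theorem}\label{thm:clique}
Fix $a,c,s\ge2$. Every $K_{a,a}$-free $(c,s)$-guarded graph $G$ with $\ta(G)>10k$ has an induced subgraph of clique number $O(1)$ and treewidth $\tOm(k)$.
\end{theorem}

\begin{proof}
Let $W$ be a $k$-linked set given by Lemma~\ref{lem:linked}, and put
\[
m=6ca,\qquad s_1=\eta(a,c+1,m),\qquad s_2=\eta(a,c,2),\qquad \rho=s+s_1+s_2.
\]

\claim{c:Z0}{There is a set $Z_0$ with $\alpha(Z_0)\le s_1$ such that no pair $(S,Y)$ with $S\cap Z_0=\emptyset$, $1\le|S|\le c+1$ and $\alpha(Y)\le\rho$ splits $W$.}

Let $\cS$ be the family of sets $S$ with $1\le|S|\le c+1$ such that $(S,Y)$ splits $W$ for some $Y$ with $\alpha(Y)\le\rho$. If the claim fails, then Lemma~\ref{lem:hit} gives pairwise anticomplete $S_1,\dots,S_m\in\cS$. Define $Z$ as in Lemma~\ref{lem:split}, with $\ell=a$. Every vertex of $Z$ is adjacent to all vertices of some stable $a$-subset of $\bigcup_iS_i$. Since $G$ is $K_{a,a}$-free, $\alpha(Z)\le a\binom{m(c+1)}{a}$. Now Lemma~\ref{lem:split} gives $k=O(1)$, a contradiction. This proves \eqref{c:Z0}.

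\medskip
Call a set \emph{small} if it is anticomplete to $\beta(Y)$ for some $Y$ with $\alpha(Y)\le\rho$. A vertex $u$ is a \emph{hub} if $\{u\}$ is not small.

\claim{c:hubs}{If $x,u\notin Z_0$ and $u$ is a hub in $N[x]$, then $u\in\Gamma_x$.}

Suppose not; in particular $u\neq x$. A \emph{leg} is a path $uv_1\cdots v_l$ in $G\setminus\Gamma_x$, with $l\ge c$, whose last $c$ vertices are nonadjacent to $x$. Its \emph{root} is $\{v_1,\dots,v_c\}$. Two legs with anticomplete roots, joined at $u$, would form a $c$-pass at $x$ avoiding $\Gamma_x$. So by Lemma~\ref{lem:hit}, the roots have a hitting set $Y'$ with $\alpha(Y')\le s_2$. Let $Y=\Gamma_x\cup Z_0\cup Y'$. Then $\alpha(Y)\le\rho$, and $\beta(Y)\cup\{u\}$ is connected because $u$ is a hub.

We find a leg in $\beta(Y)\cup\{u\}$ by the path argument of Gy\'arf\'as \cite{Gya}. For $S$ as in \eqref{c:Z0}, let $B(S)$ be the component of $G\setminus(N[S]\cup Y)$ that includes more than half of $W$. These components lie in $\beta(Y)$ and shrink as $S$ grows. Let $B_0=B(\{x\})$; then $u\notin B_0$. Let $P$ be a shortest path in $\beta(Y)\cup\{u\}$ from $u$ to $N[B_0]$, and let $z_0$ be its last vertex.

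Suppose that $0\le i<c$, and that $z_i\notin B_i$ has a neighbor in $B_i$. Put $B_{i+1}=B(\{x,z_0,\dots,z_i\})$. This is a component of $B_i\setminus N[z_i]$. As $B_i$ is connected, some neighbor $z_{i+1}\in B_i$ of $z_i$ has a neighbor in $B_{i+1}$, and $z_{i+1}\notin B_{i+1}$. This defines $z_1,\dots,z_c$.

Since $z_{i+1}\in B_i$, it is anticomplete to $\{x,z_0,\dots,z_{i-1}\}$ and to $P\setminus\{z_0\}$. So $P$ followed by $z_1,\dots,z_c$ is a leg. Its root lies in $\beta(Y)$ and therefore misses $Y'$, a contradiction. This proves \eqref{c:hubs}.

\medskip
An \emph{atom} is a subset of $V(G)\setminus Z_0$ that is small or consists of a single hub. Thus every vertex outside $Z_0$ forms an atom. A \emph{link} is a connected set that is not small and is the union of at most two atoms. Let $G^*$ be the graph whose vertices are the links. Distinct links $Q,Q'$ are adjacent in $G^*$ if there are equal or adjacent vertices $v\in Q$ and $v'\in Q'$ that are both hubs or both non-hubs. We call $v,v'$ \emph{witnesses}. In particular, intersecting links are equal or adjacent.

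\claim{c:RQ}{For every link $Q$, there is $R_Q\subseteq V(G)$ with $\alpha(R_Q)\le2\rho$ that meets every link equal or adjacent to $Q$. Moreover, $G^*$ is $K_{1,4\rho+1}$-free.}

Write $Q$ as a union of at most two atoms, and assign a set to each such atom $T$. If $T$ is a single hub $x$, take $\Gamma_x$. Otherwise take $Y$ with $\alpha(Y)\le\rho$ such that $T$ is anticomplete to $\beta(Y)$. Let $R_Q$ be the union of the assigned sets.

Let $Q'$ be equal or adjacent to $Q$, with witnesses $v\in T$ and $v'\in Q'$. If $T$ is a single hub $x$, then $v'\in\Gamma_x$ by \eqref{c:hubs}. Otherwise $v'\notin\beta(Y)$. If $Q'$ missed $Y$, it would lie in another component of $G\setminus Y$ and would be small. So $Q'$ meets $R_Q$ in both cases.

Given pairwise nonadjacent neighbors of $Q$ in $G^*$, choose a vertex of $R_Q$ in each. The chosen hubs are distinct and pairwise nonadjacent, and so are the chosen non-hubs. Hence there are at most $4\rho$ of these links. This proves \eqref{c:RQ}.

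\claim{c:cover}{If $K\subseteq V(G)\setminus Z_0$ is connected and not small, then the links inside $K$ form a nonempty connected subgraph of $G^*$.}

Let $v,v'\in K$ be equal or adjacent. Start with $\{v,v'\}$. As long as the current set is small, add a vertex of $K$ that keeps it connected. The final set is a union of at most two atoms, so it is a link. Thus every vertex and every edge of $K$ lies in a link inside $K$. Intersecting links are equal or adjacent, and $K$ is connected. This proves \eqref{c:cover}.

\claim{c:taG}{We have $\ta(G^*)>k/(6\rho)$.}

For $Y$ with $\alpha(Y)\le k/3$, let $\mathcal L(Y)$ be the set of links inside $\beta(Y\cup Z_0)$. No component $\beta(\cdot)$ is small, so $\mathcal L(Y)$ is connected in $G^*$ by \eqref{c:cover}. Any two sets $\mathcal L(Y),\mathcal L(Y')$ share a link, namely one inside $\beta(Y\cup Y'\cup Z_0)$. By the Helly property of subtrees, every tree decomposition of $G^*$ has a bag meeting all the sets $\mathcal L(Y)$.

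Let $I$ be a maximal stable subset of this bag. By \eqref{c:RQ}, the set $Y=\bigcup_{Q\in I}R_Q$ meets every link in the bag. If $\alpha(Y)\le k/3$, then the bag would miss $\mathcal L(Y)$. So $2\rho|I|\ge\alpha(Y)>k/3$. This proves \eqref{c:taG}.

\medskip
By \eqref{c:RQ}, \eqref{c:taG} and Theorem~\ref{thm:star}, $G^*$ has an induced subgraph $F$ of maximum degree $\Delta=O(1)$ and treewidth $\tOm(k)$. Fix witnesses for every edge of $F$. For $Q\in V(F)$, let $T_Q\subseteq Q$ be a nonempty connected union of at most $\Delta$ paths that includes the witnesses chosen in $Q$ for the edges at $Q$. Let $G'=G[\bigcup_{Q\in V(F)}T_Q]$.

Consider a clique of $G'$. The links of $F$ that include a hub of this clique are pairwise adjacent, and so are those that include a non-hub. Thus the clique meets at most $2(\Delta+1)$ sets $T_Q$, each in at most $2\Delta$ vertices. So $G'$ has clique number $O(1)$.

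Finally, take a tree decomposition of $G'$, and in each bag replace every vertex $v$ by the at most $\Delta+1$ links $Q$ with $v\in T_Q$. The sets $T_Q$ are connected and include the witnesses, so this is a tree decomposition of $F$. Hence $\tw(F)+1\le(\Delta+1)(\tw(G')+1)$, and $\tw(G')=\tOm(k)$.
\end{proof}

\section{Dealing with vertices of large degree}\label{sec:degree}

The graph just obtained may still have large degrees. Recall that a graph is \emph{$p$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $p$.

\begin{theorem}\label{thm:degree}
Fix $c,p,s\ge2$. Every $p$-degenerate $(c,s)$-guarded graph of treewidth at least $w$ has an induced subgraph of maximum degree at most $6p$ and treewidth $\tOm(w)$.
\end{theorem}

We treat one star system at a time. The stars may now be arbitrarily large, so we use Lemma~\ref{lem:split} to control the effect of contracting them.

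\begin{lemma}\label{lem:onesystem}
Fix $c,p,s\ge2$. Let $G$ be $p$-degenerate and $(c,s)$-guarded with $\tw(G)\ge w$, and let $\cS$ be a star system in $G$. Then $G$ has an induced subgraph of treewidth $\tOm(w)$ that includes at most three edges of each star.
\end{lemma}

\begin{proof}
Since $G$ is $(p+1)$-colorable, $\ta(G)>w/(p+1)$. By Lemma~\ref{lem:linked}, there is a $k$-linked set $W$ with $k=\lfloor w/(10(p+1))\rfloor$. Put
\[
\ell=2p+1,\qquad m=6c\ell,\qquad t=\left\lfloor\frac{k}{m(m+s+2)}\right\rfloor.
\]
For a set $T$ of centers, obtain $G_T$ from $G\setminus T$ by contracting the stars whose centers are not in $T$. If $\tw(G_T)\ge t$ for some $T$, then we are done by Lemma~\ref{lem:prune} applied to $G\setminus T$. So suppose that $\tw(G_T)<t$ for all $T$.

We define disjoint sets of centers $S_1,\dots,S_m$ in turn. Given $T=S_1\cup\dots\cup S_{i-1}$, choose a set $X$ of at most $t$ vertices of $G_T$ such that each component of $G_T\setminus X$, after undoing the contractions, includes at most half of $W$. Let $S_i$ be the set of centers of the contracted stars in $X$. Let $Y_i$ consist of $T$ and the other vertices of $X$. Then $(S_i,Y_i)$ splits $W$, with $|S_i|\le t$ and $|Y_i|\le mt$.

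Let $S=\bigcup_iS_i$, let $Z$ be as in Lemma~\ref{lem:split}, and put $Z'=Z\setminus S$. Every vertex of $Z'$ has at least $2p+1$ neighbors in $S$. By degeneracy, $(2p+1)|Z'|\le p(|Z'|+|S|)$. Hence $|Z|\le2|S|\le2mt$. Lemma~\ref{lem:split} now gives $k<2mt+m(mt+st)\le k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The edges of a $p$-degenerate graph split into $p$ forests, and so into $2p$ star systems. Apply Lemma~\ref{lem:onesystem} to the surviving part of each system in turn. In the end, every vertex is incident with at most three edges of each system.
\end{proof}

\section{Completing the proof}\label{sec:end}

We need one more known result.

\begin{theorem}[Kierstead and Penrice \cite{KP}]\label{thm:KP}
For every tree $T$ and every $b\in\NN$, there is $p\in\NN$ such that every $T$-free graph with no $K_{b,b}$ subgraph is $p$-degenerate.
\end{theorem}

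\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Fix $\cH$ and $a$, where we may assume that $a\ge2$, and let $k$ be large. We first reduce to connected graphs. Let $h$ be the largest number of vertices of a member of $\cH$. For $H\in\cH$, apply Lemma~\ref{lem:hit} with one family for each component of $H$, consisting of its induced copies in $G$. Since $G$ is $H$-free, the copies of some component $K_H$ have a hitting set of independence number at most $\eta(a,h,h)$.

Deleting these hitting sets lowers $\ta(G)$ by $O(1)$ and leaves a $\{K_H:H\in\cH\}$-free graph. The set $\{K_H:H\in\cH\}$ excludes arrays, and there are only finitely many possibilities for it. So we may assume that all members of $\cH$ are connected.

By Lemma~\ref{lem:guard}, $G$ is $(c,s)$-guarded for some constants $c,s\ge2$. By Theorem~\ref{thm:clique}, it has an induced subgraph $G'$ of clique number $O(1)$ and treewidth $\tOm(k)$. Since $G'$ is $K_{a,a}$-free, Ramsey's theorem shows that it has no $K_{b,b}$ subgraph for some $b=O(1)$.

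For every $n$ there is an $n$-array of girth greater than $h$: give each $x_j$ one neighbor on each $L_i$, and space these neighbors widely. Hence some member of $\cH$ is a tree. By Theorem~\ref{thm:KP}, $G'$ is $O(1)$-degenerate. Theorem~\ref{thm:degree}, applied to $G'$, now gives an induced subgraph of maximum degree $O(1)$ and treewidth $\tOm(k)$.
\end{proof}

\section{Dependence on the complete bipartite graph}

Corollary~\ref{cor:poly} is polynomial in $g$ for each fixed $a$, but our proof does not give a bound polynomial in $a$. The star excluded from $G^*$ grows with $a$, and the constant $\mu(d)$ of Theorem~\ref{thm:menger} is exponential in a power of $d$, because every detour doubles the flow recorded at its position. Theorem~\ref{thm:Kor} is also exponential in the degree. We leave the following open.

\begin{question}
Let $\cH$ be a finite set of graphs that excludes arrays. Is there $C=C(\cH)$ such that, for all $t\ge2$, every $\cH$-free, $K_{t,t}$-free graph with no $t$-by-$t$ grid induced minor has tree-independence number at most $t^C$?
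\end{question}

\end{document}
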